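\documentclass[11pt]{amsart}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\sE}{\mathcal E}
\newcommand{\sN}{\mathcal N}
\newcommand{\sP}{\mathcal P}
\newcommand{\sW}{\mathcal W}
\newcommand{\dd}{\mathsf d}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\title[A quantitative supermartingale Brenier theorem]{Supermartingale shadow couplings: a sharp quantitative Brenier theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bayraktar, Deng and Norgilas (Supermartingale shadow couplings: the decreasing case, arXiv:2207.11732) proved a Brenier-type theorem: the lifted supermartingale coupling that sends each upper part of $\mu$ to its shadow in $\nu$ is carried by two explicit graphs. We determine how far from these graphs a supermartingale coupling can be if it misses the shadows by $\delta$. For marginals on $[0,1]$ the worst $L^p$ error is of exact order $\delta^{1/3}$ if $1\le p<3/2$, $(\delta\log\log(1/\delta))^{1/3}$ if $p=3/2$, and $\delta^{1/(2p)}$ if $p>3/2$.

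The main tool is a local inequality, with a universal constant, that holds for all integrable marginals and every lifted shadow coupling. For general lifts the double logarithm becomes a single one, which is again optimal. We deduce sharp error bounds for almost optimal supermartingale transport plans.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Optimal transport (OT) looks for the cheapest coupling of two probability measures $\mu$ and $\nu$. For the quadratic cost and a regular $\mu$, the theorem of Brenier \cite{Brenier} says that the optimiser lives on the graph of one map. A quantitative form of this theorem bounds the distance to the optimiser of a coupling whose cost is within $\delta$ of the minimum. When the map is Lipschitz, such estimates are found in Gigli \cite{Gigli} and Li and Nochetto \cite{LN}. Without regularity of the map they are recent. For a bounded source density and compact supports, Ford \cite{Ford}, building on work of M\'erigot, obtains the sharp rate $\delta^{1/4}$ in the Wasserstein-2 distance.

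Under a martingale constraint on the line, one graph is replaced by two. Beiglb\"ock and Juillet \cite{BJ16} introduced the \textit{shadow} measure and the left-curtain coupling, whose supporting functions were constructed by Henry-Labord\`ere and Touzi \cite{HT} and Hobson and Norgilas \cite{HN}. Beiglb\"ock and Juillet \cite{BJ21} then placed this coupling in the family of lifted shadow couplings, in which a parameter $u\in[0,1]$ prescribes the order in which the mass of $\mu$ is transported.

For supermartingales, Nutz and Stebegg \cite{NS} defined the increasing and decreasing couplings $\pi^I$ and $\pi^D$. The latter is optimal for costs with $c_{xy}<0<c_{xyy}$. Bayraktar, Deng and Norgilas \cite{BDN} extended lifted shadow couplings to this setting and proved a Brenier-type theorem for $\pi^D$. Let $\mu_u$ be the right-most part of $\mu$ of mass $u$. If a lifted supermartingale coupling sends $\mu_u$ \textit{exactly} to its shadow $S^\nu(\mu_u)$ for every $u$, then it moves the mass with label $u$ to two explicit points $R(u)$ and $S(u)$. Bayraktar and Norgilas \cite{BN} later constructed shadow couplings for marginals that are not ordered.

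These theorems say nothing about couplings that reach the shadows only approximately. The Lipschitz estimates of Juillet \cite{Juillet} and of \cite[Theorem 3.1]{BDN} concern the measures $S^\nu(\mu_u)$, whereas the transition kernels are their derivatives in $u$. For the kernels, Jourdain and Pammer \cite{JP} proved continuity in the marginals in the martingale case, and Deng, Guo and Norgilas \cite{DGN} proved stability of supermartingale transport in the adapted topology. These last two results are qualitative. To our knowledge no rate in terms of the lack of optimality was known, even for the left-curtain coupling.

In this paper we find the optimal rate. We attach to each lifted supermartingale coupling a \textit{deficit} $\Delta\ge0$, the integrated gap between the potentials of the image of $\mu_u$ and of $S^\nu(\mu_u)$. The theorem of \cite{BDN} describes the case $\Delta=0$. For marginals on $[0,1]$ and $\Delta\le\delta$, we show that the largest possible $L^p$ distance between the kernels of the coupling and the two-point kernels of \cite{BDN} is of order
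\begin{equation}\label{eq:rates}
\psi_p(\delta):=\begin{cases}
\delta^{1/3},&1\le p<3/2,\\
\big(\delta\log\log(1/\delta)\big)^{1/3},&p=3/2,\\
\delta^{1/(2p)},&p>3/2.
\end{cases}
\end{equation}
The upper bound needs no regularity or irreducibility of the marginals. The lower bound holds already for uniform $\mu$, and for the distance to the two graphs.

As in \cite{Ford}, the proof compares the optimiser at nearby values of a parameter and pays for the difference with a duality gap. The new difficulty is that $S$ is not monotone, so the kernels can oscillate on many spatial scales at once. We handle this by recording, for each interval, the time at which the shadow exhausts it, and by counting these intervals scale by scale.

The paper is organised as follows. Section \ref{sec:prelims} introduces the deficit. In Section \ref{sec:local} we prove a local inequality for all integrable marginals and all lifts; see Theorem \ref{thm:local}. In Section \ref{sec:rate} we establish \eqref{eq:rates}, and its analogue for general lifts; see Theorem \ref{thm:rate}. Finally, Section \ref{sec:sot} replaces the deficit by the excess cost in the supermartingale transport problem; see Theorem \ref{thm:sot}.

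\section{Preliminaries}\label{sec:prelims}

\subsection{Measures, orders and dilations}
Let $\sP$ be the set of probability measures on $\R$ with finite first moment, and let $\lambda$ be the Lebesgue measure on $[0,1]$. We write $\eta(f)=\int f\,d\eta$, $G_\eta$ for a quantile function of $\eta$, and $W_p$ for the Wasserstein distance. The length or area of a set $O$ is $|O|$. For an interval $K$, $jK$ is the concentric interval of length $j|K|$.

The potential of $\eta$ is $P_\eta(k)=\int(k-y)^+\eta(dy)$. For measures of equal mass, $\eta\le_{cd}\eta'$ means $P_\eta\le P_{\eta'}$. By Strassen \cite{Strassen}, this holds if and only if the set $\Pi_S(\eta,\eta')$ of supermartingale couplings is non-empty. If $\eta\le\mu\le_{cd}\nu$, the shadow $S^\nu(\eta)$ is the $\le_{cd}$-least measure $\theta$ with $\eta\le_{cd}\theta\le\nu$; see \cite{NS}.

For $r\le x\le s$ with $r,s$ finite, let $\chi_{r,x,s}$ be the law on $\{r,s\}$ with mean $x$, and put $\chi_{r,x,\infty}=\delta_r$. Let $T\subseteq\R$ be closed and non-empty. Its \textit{gaps} are the components of $\R\setminus T$. For $x\ge\inf T$ set
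\[
r_T(x)=\max\big(T\cap(-\infty,x]\big),\qquad s_T(x)=\inf\big(T\cap[x,\infty)\big),\qquad D_T(x)=\chi_{r_T(x),x,s_T(x)}.
\]
The kernel $D_T$ is the Kellerer dilation, in the form used in \cite{BDN}.

\subsection{Lifted couplings and barriers}
Fix $\mu,\nu\in\sP$ with $\mu\le_{cd}\nu$. A \textit{lift} is a coupling $\hat\mu$ of $\lambda$ and $\mu$, and we put $\mu_u=\hat\mu([0,u]\times\cdot)$. The set $\hat\Pi_S(\hat\mu,\nu)$ consists of the measures $\hat\pi=\hat\mu(du,dx)\hat\pi_{u,x}(dy)$ whose last marginal is $\nu$ and whose kernels $\hat\pi_{u,x}$ have mean at most $x$. We write $\nu^{\hat\pi}_u=\hat\pi([0,u]\times\R\times\cdot)$.

\begin{defn}
A \textit{barrier} for $\hat\pi$ is a non-increasing family $(T(u))_{u\in[0,1)}$ of non-empty closed sets such that $x\ge\inf T(u)$ and $\hat\pi_{u,x}=D_{T(u)}(x)$ for $\hat\mu$-a.e.\ $(u,x)$.
\end{defn}

\begin{theorem}[{\cite[Theorem 4.1, Proposition 4.1 and Lemma 4.1]{BDN}}]\label{thm:BDN}
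For every lift there is a unique $\hat\pi^*\in\hat\Pi_S(\hat\mu,\nu)$, called the shadow coupling, with $\nu^{\hat\pi^*}_u=S^\nu(\mu_u)$ for all $u$. The sets $T(u)=\supp(\nu-S^\nu(\mu_u))$ form a barrier for it.
\end{theorem}

The \textit{decreasing lift} is $du\,\delta_{x(u)}(dx)$ with $x(u)=G_\mu(1-u)$. Its shadow coupling projects to $\pi^D$ and has kernels $\chi_{R(u),x(u),S(u)}$, where $R(u)=r_{T(u)}(x(u))$ and $S(u)=s_{T(u)}(x(u))$. These kernels are computed from the convex hull of $P_\nu-P_{\mu_u}$ in \cite[Theorem 6.1]{BDN}.

\subsection{The deficit}
For $\hat\pi\in\hat\Pi_S(\hat\mu,\nu)$ and a compact interval $J$ define
\[
H(u,k)=P_{\nu^{\hat\pi}_u}(k)-P_{S^\nu(\mu_u)}(k)\ge0,\qquad \Delta_J(\hat\pi)=\int_0^1\!\!\int_JH(u,k)\,dk\,du.
\]
Let $(U,X)\sim\hat\mu$, let $V\sim\lambda$ be independent of $(U,X)$, and put $Y=G_{\hat\pi_{U,X}}(V)$ and $Y^*=G_{\hat\pi^*_{U,X}}(V)$. The distance between the kernels is
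\[
\sW_p(\hat\pi,\hat\pi^*):=\Big(\int W_p(\hat\pi_{u,x},\hat\pi^*_{u,x})^p\,d\hat\mu\Big)^{1/p}=\|Y-Y^*\|_{L^p}.
\]

We now write the deficit as the mean of a non-negative function of $(u,x)$. The test functions are those familiar from the dual martingale problem (compare \cite{HT}). Let
\[
f(y)=2\int_J(k-y)^+dk.
\]
For a non-empty closed set $T$, let $\Phi_T$ be the continuous function that equals $f$ on $T$ and is affine on each gap. On a gap unbounded to the right its slope is $0$, and on a gap unbounded to the left it is $-2|J|$. Then $\Phi_T$ is convex and non-increasing, and $\Phi_T-f$ is non-negative and bounded. If $\inf T=-\infty$, then $\Phi_T(y)=D_T(y)(f)$. Given a barrier, write $\Phi_t=\Phi_{T(t)}$, and for $\kappa=\hat\pi_{u,x}$ put
\begin{equation}\label{eq:AB}
A_t=\kappa(\Phi_t)-\Phi_t(x),\qquad B_t=\kappa(\Phi_t-f),\qquad \dd(u,x)=\int_u^1A_t\,dt+\int_0^uB_t\,dt.
\end{equation}
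Clearly $B_t\ge0$, and $A_t\ge0$ by Jensen's inequality.

\begin{lemma}\label{lem:identity}
If an element $\hat\pi^*$ of $\hat\Pi_S(\hat\mu,\nu)$ has a barrier, then it is the shadow coupling. For any such barrier and any $\hat\pi\in\hat\Pi_S(\hat\mu,\nu)$ we have $\E\,\dd(U,X)=2\Delta_J(\hat\pi)$.
\end{lemma}
\begin{proof}
Fix $t<1$ and let $q=\Phi_t-f$. On $\{U>t\}$ we have $Y^*\in T(t)$, so $q(Y^*)=0$. Since $Y$ and $Y^*$ have the same law, $\E[q(Y^*);U\le t]=\E q(Y)$. On $\{U\le t\}$ each gap of $T(U)$ lies in a gap of $T(t)$, so $\E[\Phi_t(Y^*)\mid U,X]=\Phi_t(X)$. Therefore
\[
\E[f(Y)-f(Y^*);U\le t]=\E[\Phi_t(Y)-\Phi_t(X);U\le t]+\E[q(Y);U>t]\ge0.
\]
The left side is $2\int_J(P_{\nu_t^{\hat\pi}}-P_{\nu_t^{\hat\pi^*}})\,dk$. As $J$ is arbitrary, $\nu_t^{\hat\pi^*}\le_{cd}\nu_t^{\hat\pi}$. Taking for $\hat\pi$ the shadow coupling and using the minimality of the shadow, we get $\nu_t^{\hat\pi^*}=S^\nu(\mu_t)$. This proves the first claim. The second follows by integrating the display in $t$.
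\end{proof}

\section{A local inequality for all shadow couplings}\label{sec:local}

The following estimate needs no assumption beyond those of Theorem \ref{thm:BDN}.

\begin{theorem}\label{thm:local}
Let $\mu,\nu\in\sP$ with $\mu\le_{cd}\nu$, let $\hat\mu$ be any lift, and let $\hat\pi\in\hat\Pi_S(\hat\mu,\nu)$. For every compact interval $K$,
\begin{equation}\label{eq:local}
\int_0^\infty t^2\,\Prob\big(|Y-Y^*|>t;\ Y,Y^*\in K\big)^2\,dt\le 2080\,|K|\,\Delta_{2K}(\hat\pi).
\end{equation}
In particular, for every $t>0$,
\begin{equation}\label{eq:weak}
\Prob(|Y-Y^*|>t)\le79\sqrt{|K|\,\Delta_{2K}(\hat\pi)/t^3}+2\nu(\R\setminus K).
\end{equation}
\end{theorem}

For bounded marginals, \eqref{eq:local} bounds the Lorentz norm $L^{3/2,3}$ of $Y-Y^*$. Proposition \ref{prop:dyadic} below shows that it can be reversed, up to a constant, for every dyadic law of $|Y-Y^*|$.

The proof uses two propositions. The first moves a kernel into the region allowed by the barrier at two nearby times. The second compares two kernels in that region. We write $y_J$ for the point of $J$ nearest to $y$, and $\kappa_J$ for the image of $\kappa$ under $y\mapsto y_J$.

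\begin{proposition}\label{prop:project}
Let $T'\subseteq T$ be closed sets with $\inf T'=-\infty$. Let $\kappa\in\sP$ have mean at most $x$, and put $r=r_{T'}(x)$, $s=s_{T'}(x)$, $A=\kappa(\Phi_{T'})-\Phi_{T'}(x)$ and $B=\kappa(\Phi_T-f)$. There is $\tilde\kappa\in\sP$ concentrated on $T\cap[r,s]$, with mean $x$ if $s<\infty$, such that
\[
W_2(\kappa_J,\tilde\kappa_J)^2\le2(A+B).
\]
\end{proposition}

\begin{proposition}\label{prop:ends}
Let $0<a<|K|/2$, $-\infty<r\le s\le\infty$ and $F\subseteq[r,s]\cap\R$. Let $Z,Z'$ be non-decreasing functions of $V$ with values in $F$, having equal means if $s<\infty$. Then
\[
a^2\,\Prob\big(|Z-Z'|>a;\ Z,Z'\in2K\big)\le4M,\qquad M:=\sup_{z\in F\cap3K}\big((z-r)\wedge a\big)\big((s-z)\wedge a\big),
\]
where $\sup\emptyset=0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Put $L=|K|$ and $J=2K$, and take the barrier of Theorem \ref{thm:BDN}. For $k<l$ let
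\begin{equation}\label{eq:sigma}
\sigma(k,l)=\sup\{t:T(t)\cap[k,l]\neq\emptyset\},
\end{equation}
with $\sup\emptyset=0$. For $0<a<L/2$ and $h>0$ let
\[
M_a(u,h)=\big|\{(k,l):k\in4K,\ 0<l-k<2a,\ |\sigma(k,l)-u|\le h\}\big|.
\]
By Fubini's theorem,
\begin{equation}\label{eq:count}
\int_0^1M_a(u,h)\,du\le2h\cdot4L\cdot2a=16Lha.
\end{equation}
Let $p_a$ be the probability of the event $\{|Y-Y^*|>2a;\ Y,Y^*\in K\}$, and let $p_a(u,x)$ be its conditional probability given $(U,X)=(u,x)$. We claim that for $\hat\mu$-a.e.\ $(u,x)$ and all $h<u\wedge(1-u)$,
\begin{equation}\label{eq:pointwise}
\int_0^{L/2}\Big(a\,p_a(u,x)-\frac{4M_a(u,h)}a\Big)^+da\le A_{u+h}+B_{u-h}.
\end{equation}

Suppose first that $\inf T(u+h)=-\infty$. Apply Proposition \ref{prop:project} with $\kappa=\hat\pi_{u,x}$, $T'=T(u+h)$ and $T=T(u-h)$, and put $\tilde Y=G_{\tilde\kappa}(V)$. Conditionally on $(u,x)$, both $\tilde Y$ and $Y^*$ take values in $F=T(u-h)\cap[r,s]$, and both have mean $x$ if $s<\infty$.

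Let $z\in F\cap3K$, $0<z-k<(z-r)\wedge a$ and $0<l-z<(s-z)\wedge a$. Then $[k,l]$ meets $T(u-h)$ and misses $T(u+h)$, so $(k,l)$ is counted in $M_a(u,h)$. Hence the constant $M$ of Proposition \ref{prop:ends} is at most $M_a(u,h)$.

If $Y\in K$ and $|Y_J-\tilde Y_J|\le a$, then $\tilde Y_J$ is interior to $J$, so $\tilde Y=\tilde Y_J$. Proposition \ref{prop:ends} therefore gives
\[
p_a(u,x)\le\Prob\big(|Y_J-\tilde Y_J|>a\mid u,x\big)+4M_a(u,h)/a^2.
\]
The integral of the first term on the right against $a\,da$ is at most $\frac12W_2(\kappa_J,\tilde\kappa_J)^2$, and \eqref{eq:pointwise} follows.

In general, add $(-\infty,-n]$ to all the sets $T(t)$. For large $n$ this changes neither $D_{T(u)}(x)$ nor $M_a(u,h)$. The new functions $\Phi_t$ lie between $f$ and the old ones and converge to the latter as $n\to\infty$. So \eqref{eq:pointwise} holds by dominated convergence.

Now integrate \eqref{eq:pointwise} over $\{h<U<1-h\}$. The complementary event has probability at most $2h$, and $2a<L$. By Jensen's inequality and \eqref{eq:count},
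\[
\int_0^{L/2}(a\,p_a-65Lh)^+da\le\E[A_{U+h}+B_{U-h};\ h<U<1-h].
\]
Integrating over $h>0$ and using Lemma \ref{lem:identity}, we obtain
\[
\frac1{130L}\int_0^{L/2}a^2p_a^2\,da\le2\Delta_{2K}(\hat\pi).
\]
The substitution $t=2a$ gives \eqref{eq:local}. The probability in \eqref{eq:local} is non-increasing in $t$ and $3\cdot2080<79^2$, so \eqref{eq:weak} follows.
\end{proof}

\subsection{Proofs of Propositions \ref{prop:project} and \ref{prop:ends}}

\begin{proof}[Proof of Proposition \ref{prop:project}]
We first note that
\begin{equation}\label{eq:bregman}
W_2(\alpha_J,\beta_J)^2\le\beta(f)-\alpha(f)\qquad\text{if }\alpha,\beta\in\sP\text{ and }\alpha\le_{cd}\beta.
\end{equation}
Indeed, $f''=2\cdot1_J$ gives $f(y')-f(y)\ge f'(y)(y'-y)+(y'_J-y_J)^2$. Since $f'$ is bounded and non-positive, the linear term has non-negative mean under a supermartingale coupling.

Let $\kappa_1=\kappa D_T$. Then $\kappa_1$ is concentrated on $T$, $\kappa\le_{cd}\kappa_1$ and $\kappa_1(f)-\kappa(f)=B$. Also $\kappa_1(\Phi_{T'})=\kappa(\Phi_{T'})$, because $T'\subseteq T$.

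Put $\chi=\chi_{r,x,s}$ and $\phi=P_{\kappa_1}\wedge P_\chi$, and let $\phi^c$ be the largest convex minorant of $\phi$. We have $(k-x)^+\le\phi^c(k)\le P_\chi(k)$, with equalities outside $(r,s)$. So $\phi^c=P_{\tilde\kappa}$ for some $\tilde\kappa\in\sP$ on $[r,s]$, with mean $x$ if $s<\infty$. By construction $\tilde\kappa\le_{cd}\kappa_1$.

We claim that $\tilde\kappa\le\kappa_1$ on $(r,s)$; the argument is of the kind used by Beiglb\"ock, Hobson and Norgilas \cite{BHN}. On $(r,s)$ the function $P_\chi$ is affine, so $(P_{\kappa_1}-P_\chi)^+$ is convex. The function $P_{\kappa_1}-\phi^c$ dominates it, with equality where $\phi^c=\phi$. Near any other point $\phi^c$ is affine, and $P_{\kappa_1}-\phi^c$ is convex. Thus $P_{\kappa_1}-\phi^c$ has a local supporting line at every point of $(r,s)$, and so it is convex there. This proves the claim. In particular $\tilde\kappa$ is concentrated on $T$.

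The function $q=\Phi_{T'}-f\ge0$ vanishes at the finite ends of $[r,s]$, so $\tilde\kappa(q)\le\kappa_1(q)$. Moreover $\tilde\kappa(\Phi_{T'})=\Phi_{T'}(x)$, since $\Phi_{T'}$ is affine on $[r,s]$, and constant there if $s=\infty$. Hence
\[
\kappa_1(f)-\tilde\kappa(f)=A-\kappa_1(q)+\tilde\kappa(q)\le A.
\]
Two applications of \eqref{eq:bregman} give $W_2(\kappa_J,\tilde\kappa_J)\le\sqrt A+\sqrt B$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ends}]
We may assume that the probability is positive, so that $s-r>a$, and that $M<a^2/4$. Put $\varepsilon=2M/a<a/2$. A point of $F\cap3K$ is at distance more than $a/2$ from one of $r,s$, and hence within $\varepsilon$ of the other. Two points of $F\cap2K$ are more than $a$ apart, so they are close to different ends. It follows that $s<\infty$ and $[r,s]\subseteq3K$. Therefore $F$ is contained in the union of the disjoint intervals $[r,r+\varepsilon]$ and $[s-\varepsilon,s]$.

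Let $\Omega$ be the event that $Z$ and $Z'$ lie in different intervals. By monotonicity, $Z-Z'$ has constant sign on $\Omega$. Outside $\Omega$ we have $|Z-Z'|\le\varepsilon$. Equality of the means gives $\E[|Z-Z'|;\Omega]\le\varepsilon$, and so $a\,\Prob(|Z-Z'|>a)\le\varepsilon=2M/a$.
\end{proof}

\section{The optimal rate for the decreasing coupling}\label{sec:rate}

From now on $\mu$ and $\nu$ are supported in $[0,1]$, and $\Delta=\Delta_{[-1/2,3/2]}$. Since $H(u,\cdot)$ vanishes on $(-\infty,0]$ and is constant on $[1,\infty)$,
\begin{equation}\label{eq:Delta}
\Delta(\hat\pi)=\int_0^1\Big(\int_0^1H(u,k)\,dk+\tfrac12H(u,1)\Big)du.
\end{equation}
Let $\omega_p(\delta)$ be the supremum of $\sW_p(\hat\pi,\hat\pi^*)$ over all such $\mu\le_{cd}\nu$ and all $\hat\pi$ with $\Delta(\hat\pi)\le\delta$, where $\hat\mu$ is the decreasing lift. Let $\bar\omega_p(\delta)\ge\omega_p(\delta)$ be the same supremum over all lifts. Recall $\psi_p$ from \eqref{eq:rates}. We can now state our main result.

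\begin{theorem}\label{thm:rate}
Let $1\le p<\infty$. As $\delta\downarrow0$, up to constants depending only on $p$:
\begin{enumerate}
\item $\omega_p(\delta)\asymp\psi_p(\delta)$;
\item $\bar\omega_p(\delta)\asymp\psi_p(\delta)$ if $p\ne3/2$, while $\bar\omega_{3/2}(\delta)\asymp(\delta\log(1/\delta))^{1/3}$.
\end{enumerate}
Statement (1) remains true if $\mu=\lambda$ is fixed. It also remains true if $\sW_p$ is replaced by the smaller quantity $\|\dist(Y,\{R(U),S(U)\})\|_{L^p}$, the distance to the two graphs.
\end{theorem}

Besides Theorem \ref{thm:local}, we need a finer bound at the critical exponent and two families of examples.

\begin{proposition}\label{prop:critical}
There is a universal $C$ such that, for the decreasing lift, every $\eta>0$ and every integer $n\ge8$,
\[
\sW_{3/2}(\hat\pi,\hat\pi^*)^{3/2}\le C\big(\Delta(\hat\pi)/\eta+\eta\log n+8^{-n}\big).
\]
\end{proposition}

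\begin{proposition}\label{prop:examples}
Let $1\le p<\infty$ and $\mu=\lambda$, with the decreasing lift. There is $c_p>0$ such that for every small $\delta$ one can find $\nu$ and a martingale coupling $\hat\pi$ with $\Delta(\hat\pi)\le\delta$ and $\|\dist(Y,\{R(U),S(U)\})\|_{L^p}\ge c_p\psi_p(\delta)$.
\end{proposition}

\begin{proposition}\label{prop:dyadic}
Let $p_1,\dots,p_n\ge0$ with $\sum p_j\le1$. There are marginals on $[0,1]$, a lift and a coupling $\hat\pi$ such that $|Y-Y^*|$ equals $2^{-j}$ with probability $p_j$ and vanishes otherwise, and
\[
\Delta(\hat\pi)=\frac14\sum_j8^{-j}p_j^2\le\int_0^\infty t^2\,\Prob(|Y-Y^*|>t)^2dt.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Let $\Delta(\hat\pi)\le\delta$. For any lift, \eqref{eq:weak} with $K=[0,1]$ gives
\[
\E|Y-Y^*|^p\le\int_0^1pt^{p-1}\big(1\wedge79\,\delta^{1/2}t^{-3/2}\big)dt.
\]
This is $O(\delta^{p/3})$ for $p<3/2$ and $O(\delta^{1/2})$ for $p>3/2$. For $p=3/2$, the Cauchy--Schwarz inequality and \eqref{eq:local} give
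\[
\E|Y-Y^*|^{3/2}\le\delta^{3/2}+\frac32\int_\delta^1t^{1/2}\,\Prob(|Y-Y^*|>t)\,dt\le\delta^{3/2}+\frac32\sqrt{2080\,\delta\log(1/\delta)}.
\]
For the decreasing lift and $p=3/2$, apply Proposition \ref{prop:critical} with $n=\lceil\log(1/\delta)\rceil$ and $\eta=\sqrt{\delta/\log n}$. This proves all the upper bounds.

Proposition \ref{prop:examples} gives all the lower bounds except that for $\bar\omega_{3/2}$. For this one, let $n$ be the largest integer with $\delta\le8^{-n}/16$, and use Proposition \ref{prop:dyadic} with $p_j=2\sqrt{8^j\delta/n}$. Then $\sum p_j\le1$, $\Delta(\hat\pi)=\delta$ and $\E|Y-Y^*|^{3/2}=2\sqrt{n\delta}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:critical}}
Here $\lesssim$ denotes an inequality up to a universal constant. We discard the null set of $u$ on which the defining properties of the kernels fail, and write $\dd(u)=\dd(u,x(u))$.

\medskip\noindent\textit{Step 1: reduction to martingale kernels.}
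Add $(-\infty,0]$ to the barrier of Theorem \ref{thm:BDN}. The result is again a barrier, and it is contained in $(-\infty,1]$. With $J=[-1/2,3/2]$ we have $f(y)=(y-3/2)^2$ on $[0,1]$.

We now symmetrise about $3/2$. Replace $T(t)$ by $T(t)\cup(3-T(t))$, so that a gap $(r,\infty)$ becomes $(r,3-r)$. Replace $f$ by $(y-3/2)^2$ on all of $\R$, and let $\Phi_t$ be its linear interpolation across the new gaps. Replace $\hat\pi_{u,x(u)}$ by the mixture $\kappa$ of itself and its reflection that has mean $x(u)$. Let $\chi=D_{T(u)}(x(u))$, computed with the new sets.

The new $\Phi_t$ is symmetric and agrees with the old one on $[0,1]$. So $A_t$, $B_t$ and $\dd(u)$ are unchanged. The $1$-Lipschitz map $y\mapsto y\wedge(3-y)$ sends $\kappa$ and $\chi$ to the original kernels. It is therefore enough to bound $\int_0^1W_{3/2}(\kappa,\chi)^{3/2}du$.

Put $T(t)=\R$ for $t<0$ and $T(t)=\R\setminus(0,3)$ for $t\ge1$. Then $B_t=0$ for $t<0$ and $A_t=0$ for $t\ge1$. Write $r_t,s_t$ for $r_{T(t)},s_{T(t)}$, and let
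\[
g_t(y)=s_t(y)-r_t(y),\qquad q_t(y)=\Phi_t(y)-f(y)=(y-r_t(y))(s_t(y)-y).
\]
Both are non-decreasing in $t$.

Fix $u$ and put $x=x(u)$. Until Step 4, $Y=G_\kappa(V)$ and $Y^*=G_\chi(V)$, and both have mean $x$. Let $Q_t(y)=(y-r_t(x))(y-s_t(x))$. The function $f-Q_t$ is affine, it equals $\Phi_t(x)$ at $x$, and $\Phi_t\ge f-Q_t+Q_t^+$. Also $-Q_t\le q_t$. Hence
\begin{equation}\label{eq:Q}
\kappa(Q_t^+)\le A_t,\qquad-\kappa(Q_t)\le B_t=\kappa(q_t),\qquad\kappa(Q_t)=\operatorname{Var}(\kappa)-q_t(x).
\end{equation}

\medskip\noindent\textit{Step 2: choice of a scale.}
Let $b_j=4^{1-j}$ and $h_j=2^j\eta$, so that $h_jb_j^{1/2}=2\eta$. The \textit{level} of $u$ is the largest $j\in\{0,\dots,n\}$ with $g_{u+h_j}(x)\le b_j$; note that $j=0$ qualifies. Write $b=b_j$ and $h=h_j$. Then $|Y^*-x|\le b$. If $u<t<u+h$ and $|y-x|>2b$, then $Q_t(y)\ge(y-x)^2/4$. Averaging the first inequality of \eqref{eq:Q} over these $t$ gives
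\[
\E[|Y-Y^*|^{3/2};|Y-x|>2b]\lesssim b^{-1/2}\dd(u)/h\lesssim\dd(u)/\eta.
\]
It remains to estimate
\[
\sN=\E[|Y-Y^*|^{3/2};|Y-x|\le2b]\le(3b)^{3/2}.
\]
If $j=n$, then $\sN\lesssim8^{-n}$. So let $j<n$, in which case $g_{u+2h}(x)>b/4$.

Call $u$ \textit{short} if $g_{u+4h}(x)\le8b$, and \textit{long} otherwise. Choose $w\in(u-h,u)$ and
\[
v\in(u+2h,u+3h)\ \text{ if $u$ is short},\qquad v\in(u+4h,u+5h)\ \text{ if $u$ is long},
\]
in such a way that $A_v+B_w\le\dd(u)/h$. Put $r=r_v(x)$, $s=s_v(x)$ and $\xi=x-r$. Then $b/4<s-r\le8b$ if $u$ is short, and $s-r>8b$ if $u$ is long.

\medskip\noindent\textit{Step 3: two estimates.}
We show that
\begin{equation}\label{eq:first}
\sN\lesssim\frac{\dd(u)}\eta+b^{1/2}\,\frac{q_v(x)-q_w(x)}{s-r},
\end{equation}
and that, if $\xi\le b$ and $z=r_w(x+3b)$,
\begin{equation}\label{eq:second}
\sN\lesssim\frac{\dd(u)}\eta+(z-r)^{1/2}\xi.
\end{equation}

Let $\alpha$ be any law with mean $x$. Move its mass to the nearer of $r$ and $s$, and then correct the mean. This shows that
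\[
W_1(\alpha,\chi_{r,x,s})\le2\alpha\big(\dist(\cdot,\{r,s\})\big)\le4\alpha(|Q_v|)/(s-r).
\]
By \eqref{eq:Q},
\[
\kappa(|Q_v|)=2\kappa(Q_v^+)-\kappa(Q_w)+q_v(x)-q_w(x)\le2A_v+B_w+q_v(x)-q_w(x).
\]
Also $\chi(|Q_v|)=q_v(x)-q_u(x)\le q_v(x)-q_w(x)$. Since $\sN\le(3b)^{1/2}W_1(\kappa,\chi)$, we get \eqref{eq:first}.

For \eqref{eq:second}, note that $s_u(x)$ lies in $T(w)\cap[x,x+b]$. So $x$ and $Y^*$ lie in $[r,z]$, and $z-r\le4b$. Let $\bar Y$ be the point of $[r,z]$ nearest to $Y$. For $y<r$ we have $Q_v(y)\ge(r-y)b/4$, and for $z<y\le x+2b$ we have $q_w(y)\ge(y-z)b$. Thus $\E(r-Y)^+\le4A_v/b$, and
\[
\E[|Y-\bar Y|^{3/2};|Y-x|\le2b]\le(2b)^{1/2}(4A_v+B_w)/b\lesssim\dd(u)/\eta.
\]
Furthermore,
\[
\E|\bar Y-Y^*|^{3/2}\le(z-r)^{1/2}\,\E[(\bar Y-r)+(Y^*-r)]\le(z-r)^{1/2}(2\xi+4A_v/b).
\]
These two bounds give \eqref{eq:second}.

\medskip\noindent\textit{Step 4: counting intervals.}
Define $\sigma$ by \eqref{eq:sigma}. For an open set $O\subseteq(0,3)$ let
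\[
\Lambda_j(O,u)=b_j^{-1/2}\big|\{(k,l):k\in O,\ k<l<(k+8b_j)\wedge3,\ |\sigma(k,l)-u|\le5h_j\}\big|.
\]
By Fubini's theorem,
\begin{equation}\label{eq:Lambda}
\int_0^1\Lambda_j(O,u)\,du\le160\,\eta\,|O|.
\end{equation}
A pair $(k,l)$ satisfies the condition on $\sigma$ whenever $[k,l]\subset(r,s)$ and $[k,l]$ meets $T(w)$. We distinguish three cases.

\smallskip\textit{Case 1: $\xi\ge b/n^2$.} Put $I(u)=(x-(\xi\wedge8b),x)$. We claim that
\[
\sN\lesssim\dd(u)/\eta+\Lambda_j(I(u),u).
\]
If $u$ is short, this follows from \eqref{eq:first}, because $q_v(x)-q_w(x)$ is the area of the set of pairs $r<k<x<l<s$ for which $[k,l]$ meets $T(w)$.

If $u$ is long, put $\beta=\xi\wedge(s-x)\wedge b$. Then \eqref{eq:first} and $\sN\le(3b)^{3/2}$ give $\sN\lesssim\dd(u)/\eta+b^{1/2}\beta$. One of $\xi$ and $s-x$ exceeds $4b$. Take pairs $k<x<l$ whose point on that side is at distance between $b$ and $2b$ from $x$, and whose other point is at distance less than $\beta$. They have area $b\beta$. Each $[k,l]$ contains $x$ and is longer than $g_u(x)$, so it meets $T(u)\subseteq T(w)$. The claim follows.

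\smallskip\textit{Case 2: $\xi<b/n^2$ and $u$ is long.} With $z$ as in \eqref{eq:second} we have $\xi\le z-r\le4b$ and $s-z>b$. Hence $(z-r)^{1/2}\xi\le(z-r)b^{1/2}/n$. The pairs in $(r,z)\times(z,z+b)$ show that
\[
\sN\lesssim\dd(u)/\eta+\Lambda_j((0,3),u)/n.
\]

\smallskip\textit{Case 3: $\xi<b/n^2$ and $u$ is short.} Let $r^\circ=r_w(x)$ and $s^\circ=s_w(x)$. If $s^\circ-r\le n\xi$, put $I(u)=(r,x)$ and $z=s^\circ$. Otherwise put $I(u)=(r,r^\circ)$ and $z=r^\circ$. In both situations
\begin{equation}\label{eq:case3}
z\in T(w),\qquad I(u)\subseteq(r,x\wedge z),\qquad z-r\le n|I(u)|<b/n.
\end{equation}
In particular $s-z\ge b/8$. In the first situation $q_v(x)\le8b|I(u)|$. In the second,
\[
q_v(x)-q_w(x)=(r^\circ-r)(s-x)+(x-r^\circ)(s-s^\circ)\le8b|I(u)|+(s^\circ-r)(s-s^\circ)/n.
\]
Let $I^-(u)$ be the open left half of $I(u)$. Using the pairs in $I^-(u)\times(z,s)$ and in $(r,s^\circ)\times(s^\circ,s)$, we deduce from \eqref{eq:first} that
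\[
\sN\lesssim\dd(u)/\eta+\Lambda_j(I^-(u),u)+\Lambda_j((0,3),u)/n.
\]

\smallskip
Let $O_j$ be the union of the intervals $I(u)$ over all $u$ of level $j$ in Case 1. Let $O_j'$ be the union of the $I^-(u)$ over all $u$ of level $j$ in Case 3. These sets are open, so no measurability of $v$ or $w$ is required. We have shown that for a.e.\ $u$,
\begin{equation}\label{eq:total}
W_{3/2}(\kappa,\chi)^{3/2}\lesssim\frac{\dd(u)}\eta+8^{-n}+\sum_{j<n}\Big(\Lambda_j(O_j,u)+\Lambda_j(O'_j,u)+\frac{\Lambda_j((0,3),u)}n\Big).
\end{equation}

\medskip\noindent\textit{Step 5: different levels overlap little.}
This is the only step that uses the monotonicity of $x(\cdot)$. Let $u,u'$ have levels $j,j'<n$ with $j'\ge j+3$, and mark by a prime the quantities attached to $u'$. Thus $h'\ge8h$ and $b'\le b/64$. We first show that
\begin{equation}\label{eq:exclude}
x'\notin(r,x).
\end{equation}
Otherwise $x'<x$, so $u'>u$ and $u'+h'>v$. This would give $g_{u'+h'}(x')\ge s-r>b/4>b'$, contrary to the definition of the level of $u'$.

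Each component of $O_j$ has length at least $b_j/n^2$. Let $O_j^-$ be the union of the left halves of these components, and suppose that $j'-j\ge2+\log_2n$. If $y\in O_j^-\cap O_{j'}$, then some $u'$ of level $j'$ satisfies
\[
y<x'<y+8b_{j'}\le y+b_j/(2n^2).
\]
So $x'\in O_j$, which contradicts \eqref{eq:exclude}. Each point therefore belongs to at most $3+\log_2n$ of the sets $O_j^-$, and
\begin{equation}\label{eq:pack1}
\sum_j|O_j|\le6(3+\log_2n).
\end{equation}

Next let $u,u'$ both be in Case 3, with $j'\ge j+3$, and suppose that $y\in I^-(u)\cap I^-(u')$. Since $u'$ is short,
\[
g_{v'+h'}(y)\le8b'<b/4<g_v(y).
\]
Thus $v>v'+h'$. As $v-w<4h<h'$, we get $w>v'$. By \eqref{eq:case3},
\[
b'/4<g_{v'}(y)\le g_w(y)\le z-r\le n|I(u)|.
\]
Hence $0<x'-y<\xi'<b'/n^2<|I(u)|/2$, where we used $n\ge8$. Since $y\in I^-(u)$, it follows that $x'\in I(u)$, which contradicts \eqref{eq:exclude}. So each point belongs to at most three of the sets $O_j'$, and $\sum_j|O_j'|\le9$.

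Finally, integrate \eqref{eq:total} in $u$ and use Lemma \ref{lem:identity}, \eqref{eq:Lambda}, \eqref{eq:pack1} and the last bound. This completes the proof. \qed

\subsection{Proofs of Propositions \ref{prop:examples} and \ref{prop:dyadic}}
Both constructions repeat one exchange. For $z\in\R$ and $a>0$ let
\[
\tau_{z,a}=\tfrac12\delta_{z-a}+\tfrac12\delta_{z+a}-\delta_z.
\]
Add $m\tau_{z,a}$ to the kernels of $\hat\pi^*$ for $u\in(u_0-\varepsilon,u_0)$, and subtract it for $u\in(u_0,u_0+\varepsilon)$. Provided the kernels stay non-negative, this preserves their means and the marginal $\nu$. It adds $m(\varepsilon-|u-u_0|)^+P_{\tau_{z,a}}(k)$ to $H(u,k)$, and therefore adds
\begin{equation}\label{eq:swap}
m\varepsilon^2a^2/2
\end{equation}
to the deficit.

\begin{proof}[Proof of Proposition \ref{prop:examples}]
Fix integers $N,n,M\ge1$. The \textit{cells} of generation $0$ are the intervals $(i/N,(i+1)/N]$, $0\le i<N$. Cut each cell $(r,r+2^n\xi]$ into $2^n$ intervals of length $\xi$. The left-most one is the \textit{source} of the cell, and the others are cells of the next generation. We use the generations $0,\dots,M-1$. In each cell put
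\[
z_i=r+2^i\xi,\qquad x_i=r+\xi-\frac{i\xi}{2n}\qquad(0\le i\le n),\qquad x_{n+1}=r.
\]
Give a point $x\in(x_{i+1},x_i]$ the kernel $\chi_{r,x,z_i}$, and leave in place the points that lie in no source. Let $\nu$ be the resulting second marginal.

If $x'<x$, then no target of $x'$ lies strictly between the two targets of $x$. This is clear if $x'$ is in the same source as $x$, if it stays in place, or if it is in the source of a cell disjoint from that of $x$. Otherwise $x'$ is in the source of an ancestor of the cell of $x$. Its targets are then division points of that ancestor, and so are not interior to the cell of $x$. Let $T(u)$ be the complement of the union, over $x\ge1-u$, of the open intervals between the targets of $x$. By the above, these sets form a barrier, and by Lemma \ref{lem:identity} our coupling is $\hat\pi^*$.

In each cell and for each $1\le i\le n$, perform the exchange at $u_0=1-x_i$ with
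\[
z=z_{i-1},\qquad a=2^{i-1}\xi,\qquad m=\xi/(4a),\qquad 0<\varepsilon\le\xi/(4n).
\]
The intervals $(x_i-\varepsilon,x_i+\varepsilon)$ are disjoint, and $x-r\ge\xi/4$ on them. For $x>x_i$ the kernel has mass $(x-r)/a\ge m$ at $z$. For $x<x_i$ it has mass at least $m/2$ at each of $z-a=r$ and $z+a=z_i$. So the kernels stay non-negative. For $x\in(x_i-\varepsilon,x_i)$ the new kernel has mass $m$ at $z$, which is at distance $a$ from both graphs. Summing over all exchanges and using \eqref{eq:swap},
\[
\Delta(\hat\pi)=\sum\frac{\xi a\varepsilon^2}8,\qquad e_p:=\E\dist(Y,\{R(U),S(U)\})^p\ge\sum\frac{\xi\varepsilon a^{p-1}}4.
\]

If $p>3/2$, take $N=n=M=1$. Then $\Delta=\varepsilon^2/32$ and $e_p\ge2^{-p-2}\varepsilon$, for any $\varepsilon\le1/8$.

If $p<3/2$, take $n=M=1$ and $\varepsilon=\xi/4$, where $\xi=1/(2N)$. Then $\Delta=\xi^3/256$ and $e_p\ge\xi^p/32$. Choose $N$ of order $\delta^{-1/3}$.

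If $p=3/2$, take $N=1$, $M=2^n$ and $\varepsilon=\eta a^{-1/2}$. The sources have total length $1-(1-2^{-n})^{2^n}\ge1/2$, so the sum $\Sigma$ of $\xi$ over all exchanges is at least $n/2$. We obtain
\[
\Delta=\eta^2\Sigma/8,\qquad e_{3/2}\ge\eta\Sigma/4\ge\tfrac12\sqrt{n\Delta}.
\]
Every $\xi$ is at least $\xi_0=2^{-n2^n}$, so any $\eta\le\xi_0^{3/2}/(4n)$ is allowed. Hence $\Delta$ can take any value $\delta\le\xi_0^3/(256n)$. The largest $n$ satisfying this inequality is of order $\log\log(1/\delta)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dyadic}]
Start with the set $2^{-n}\mathbb Z$ and delete its points in $(0,1)$ one at a time. First delete the odd multiples of $2^{-n}$, then the odd multiples of $2^{-(n-1)}$, and so on. To an odd multiple $z$ of $2^{-j}$ allot a time interval of length $2\varepsilon_j$, where $\varepsilon_j=2^{-j}p_j$. During this interval let $X=z$, and delete $z$ at its midpoint. There are $2^{j-1}$ such points, so together they use time $p_j$. During any remaining time let $X=0$.

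This defines a lift and a barrier, and hence a shadow coupling by Lemma \ref{lem:identity}. With $a=2^{-j}$, its kernel is $\delta_z$ on the first half of the interval allotted to $z$ and $\chi_{z-a,z,z+a}$ on the second. Perform the exchange with $m=1$, which swaps the two halves. Then $|Y-Y^*|=2^{-j}$ throughout the interval, and \eqref{eq:swap} gives the value of $\Delta$. The inequality follows from $\int_{2^{-j-1}}^{2^{-j}}t^2dt=\frac7{24}8^{-j}$.
\end{proof}

\begin{remark}
After Step 1, the proof of Proposition \ref{prop:critical} can be applied to the image of the problem under $y\mapsto3-y$. The examples are martingales and can be reflected too. So the rates in Theorem \ref{thm:rate}(1) also hold for the increasing lift, which gives $\pi^I$, and for the left- and right-curtain martingale couplings.

The examples can also be given means $\bar\nu<\bar\mu$, as assumed in \cite[Section 6]{BDN}: shrink them onto $[1/2,1]$ and send $(0,1/2)$ to $0$.
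\end{remark}

\section{Almost optimal supermartingale transport}\label{sec:sot}

Let $c\in C^3([0,1]^2)$ satisfy $c_{xy}\le-\gamma$ and $c_{xyy}\ge\gamma$ for some $\gamma>0$. For $\pi\in\Pi_S(\mu,\nu)$ with kernels $(\pi_x)$, define the excess cost
\[
\sE(\pi)=\int c\,d\pi-\int c\,d\pi^D.
\]
Nutz and Stebegg \cite{NS} showed that $\sE(\pi)>0$ unless $\pi=\pi^D$. The next theorem gives the sharp form of this statement. In its second part $W_p$ is the Wasserstein distance in the plane.

\begin{theorem}\label{thm:sot}
Let $\mu\le_{cd}\nu$ be supported in $[0,1]$, let $\pi\in\Pi_S(\mu,\nu)$ and let $1\le p<\infty$.
\begin{enumerate}
\item If $\mu$ has a density bounded by $\varrho$, then
\[
\Big(\int W_p(\pi_x,\pi^D_x)^p\,\mu(dx)\Big)^{1/p}\le\omega_p\big(\varrho\,\sE(\pi)/\gamma\big).
\]
\item For arbitrary $\mu$ we have $W_p(\pi,\pi^D)\le C_p\big(\sE(\pi)/\gamma\big)^{1/\max(p,3)}$.
\end{enumerate}
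For every such cost $c$, both bounds are of optimal order as $\sE(\pi)\downarrow0$, already for $\mu=\lambda$.
\end{theorem}
\begin{proof}
Use the decreasing lift, with $\hat\pi_{u,x}=\pi_x$, and put $u_t=\mu([t,1])$. For $\varphi\in C^3([0,1]^2)$ and $x,y\in[0,1]$,
\begin{align*}
\varphi(x,y)&=\varphi(0,y)+\int_0^1\varphi_x(t,y)1_{\{x\ge t\}}\,dt,\\
\varphi_x(t,y)&=\varphi_x(t,1)-\varphi_{xy}(t,1)(1-y)+\int_0^1\varphi_{xyy}(t,k)(k-y)^+dk.
\end{align*}
Since $\pi$ and $\pi^D$ have the same marginals, it follows that
\begin{equation}\label{eq:parts}
\int\varphi\,d(\pi-\pi^D)=\int_0^1\Big(-\varphi_{xy}(t,1)H(u_t,1)+\int_0^1\varphi_{xyy}(t,k)H(u_t,k)\,dk\Big)dt.
\end{equation}
Taking $\varphi=c$ gives $\sE(\pi)\ge\gamma\int_0^1\Psi(u_t)\,dt$, where $\Psi(u)=H(u,1)+\int_0^1H(u,k)\,dk$.

(1) The map $t\mapsto u_t$ sends $\mu$ to $\lambda$. By \eqref{eq:Delta},
\[
\Delta(\hat\pi)\le\int\Psi(u_t)\,\mu(dt)\le\varrho\,\sE(\pi)/\gamma.
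\]
As $\mu$ has no atoms, the left side of (1) equals $\sW_p(\hat\pi,\hat\pi^*)$, and the bound follows.

(2) If the second and third partial derivatives of $\varphi$ are bounded by $1$, then \eqref{eq:parts} is at most $\sE(\pi)/\gamma$. Lemma \ref{lem:rio} gives the claim for $p=3$. The other cases follow from $W_p\le W_3$ for $p\le3$ and $W_p^p\le2^{(p-3)/2}W_3^3$ for $p\ge3$.

For the optimality, note that \eqref{eq:parts} gives $\sE(\pi)\le2\|c\|_{C^3}\Delta(\hat\pi)$ when $\mu=\lambda$. So Proposition \ref{prop:examples} settles (1). For (2), take the example in its proof with $n=M=1$ and $\varepsilon=\xi/4$. For $x\in(x_1-\varepsilon,x_1)$ the point $(x,z_0)$ is at distance at least $x_1-x$ from $\supp\pi^D$. Hence $W_1(\pi,\pi^D)\ge N\varepsilon^2/8=\xi/256$, while $\Delta=\xi^3/256$. This settles $p\le3$. For $p>3$, fix one such $\pi$. The coupling $(1-t)\pi^D+t\pi$ has excess cost $t\sE(\pi)$, and the $p$-th power of its distance to $\pi^D$ is at least $t\int\dist(\cdot,\supp\pi^D)^p\,d\pi$.
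\end{proof}

\appendix
\section{Wasserstein distance and smooth test functions}

The following is a planar version of an inequality of Rio \cite{Rio} between Wasserstein and Zolotarev distances. We include a proof by Whitney's method and make no claim of novelty for it.

\begin{lemma}\label{lem:rio}
There is a universal $C$ such that, for all probability measures $\alpha,\beta$ on $Q=[0,1]^2$,
\[
W_3(\alpha,\beta)^3\le C\sup\int\varphi\,d(\alpha-\beta),
\]
where the supremum is over $\varphi\in C^3(Q)$ whose second and third partial derivatives are bounded by $1$.
\end{lemma}
\begin{proof}
Let $0<\varepsilon<W_3(\alpha,\beta)^3$. By Kantorovich duality there are continuous $\phi,\psi$ on $Q$ with
\[
\phi(a)-\psi(b)\le|a-b|^3-\varepsilon,\qquad\alpha(\phi)-\beta(\psi)=W_3(\alpha,\beta)^3-\varepsilon>0.
\]
For $z\in\R^2$ let $\rho(z)$ be the largest $t$ such that $\phi(a)\le\psi(b)$ for all $a,b\in Q$ in the open ball $B(z,t)$. The function $\rho$ is $1$-Lipschitz and at least $\varepsilon^{1/3}/2$. Since $\phi(a)>\psi(b)$ for some $a,b\in Q$, it is finite, and $\rho\le\sqrt2$ on $Q$.

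Choose $a_z,b_z\in Q\cap B(z,2\rho(z))$ with $\phi(a_z)>\psi(b_z)$. On $Q\cap B(z,\rho(z))$ we then have
\[
\phi\le\phi(a_z)+27\rho(z)^3\qquad\text{and}\qquad\psi\ge\phi(a_z)-27\rho(z)^3.
\]
So there is a number $e(z)$, within $27\rho(z)^3$ of $\phi(a_z)$, such that $\phi\le e(z)\le\psi$ on this set. If $|z-z'|\le\rho(z)/2$, then
\[
\phi(a_z)\le\psi(b_{z'})+(6\rho(z))^3<\phi(a_{z'})+(6\rho(z))^3,
\]
and the same holds with $a_z$ and $a_{z'}$ interchanged. Hence $|e(z)-e(z')|\le C\rho(z)^3$.

By H\"ormander \cite[Theorem 1.4.10]{Hormander} there are points $z_i$ and a smooth partition of unity $(\zeta_i)$ with bounded overlap, such that $\zeta_i\ge0$ is supported in $B(z_i,\rho(z_i)/2)$ and $|D^j\zeta_i|\le C\rho(z_i)^{-j}$ for $j\le3$. Put $\varphi=\sum_ie(z_i)\zeta_i$. Then $\phi\le\varphi\le\psi$ on $Q$. For $j=2,3$ and $z\in Q$,
\[
|D^j\varphi(z)|=\Big|\sum_i(e(z_i)-e(z))D^j\zeta_i(z)\Big|\le C\rho(z)^{3-j}\le2C.
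\]
Since $\int\varphi\,d(\alpha-\beta)\ge W_3(\alpha,\beta)^3-\varepsilon$, the lemma follows on letting $\varepsilon\downarrow0$.
\end{proof}

\end{document}
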